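# Charged Wormholes without Exotic Matter in 4D Einstein-Gauss-Bonnet Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study static, spherically symmetric wormholes in the scalar-tensor form of 4-dimensional Einstein-Gauss-Bonnet (4D EGB) gravity, with a Maxwell field as the only matter. For every coupling $\alpha<0$ and every charge $q\neq0$, we prove that there is exactly one reflection-symmetric, asymptotically flat wormhole. It is analytic and geodesically complete, its throat radius is $|q|$, and its matter obeys the null, weak, strong and dominant energy conditions everywhere. Its mass satisfies $|q|<M<\pi|q|/2$, and both bounds are sharp. The throat can be arbitrarily large and weakly curved, however small $|\alpha|$ is. For $\alpha>0$ there is no symmetric wormhole, and any asymmetric one has throat radius below $\sqrt{\alpha/32}$. Dynamical stability is not claimed.

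## I. Introduction

The bridges of Flamm and of Einstein and Rosen [1] led Misner and Wheeler to picture electric charge as field lines threading a wormhole [2]. General relativity does not allow a traversable version of this picture, since a throat needs matter that violates the null energy condition (NEC) [3]. It is natural to ask whether higher-curvature terms can take the place of such exotic matter.

Several partial answers are known. Wormholes were found numerically in dilatonic Gauss-Bonnet (GB) gravity [4]. Charged ones were computed for a quadratic coupling in Ref. [5], where the continuation through the throat was left open. The Ellis metric solves a scalar-GB-Maxwell theory whose coupling function is adapted to the solution [6]. Wormholes have also been obtained from the trace anomaly with a prescribed redshift function [7], and from the Casimir energy of charged fermions [8].

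Glavan and Lin [9] introduced 4D EGB gravity as a limit of the higher-dimensional theory, and a covariant scalar-tensor action for it was given in Refs. [10,11]. Jusufi, Banerjee and Ghosh [12] constructed wormholes in this setting, and Panyasiripan, Felegary and Channuie [13] extended them to nonzero charge. Those solutions, obtained for $\alpha>0$, need a fluid that violates the NEC. The wormholes of Ref. [14] avoid the fluid through a disformal transformation, which changes the theory.

The scalar field of 4D EGB gravity has a second branch, on which it equals the redshift function. Fernandes, Carrilho, Clifton and Mulryne [15] identified this branch and found naked singularities numerically for $q=0$ and $\alpha>0$. We show that with charge it removes the need for any fluid. Our results, for a Maxwell field alone, are as follows.

1. For $\alpha<0$ and $q\ne0$ there is exactly one reflection-symmetric wormhole, up to a rescaling of time and a shift of the scalar. It has a single throat, of radius $r_0=|q|$. For $q=0$ there is none.

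2. At fixed $\alpha<0$, the ratio $M/|q|$ decreases strictly from $\pi/2$ to $1$ as $|q|$ runs from $0$ to $\infty$. In particular
$$|q|<M<\frac{\pi}{2}|q| . \tag{1}$$
With $\epsilon=|\alpha|/q^2\to0$, the mass and the lapse $N_0$ at the throat behave as
$$M=|q|\Big(1+\frac{3}{10}\epsilon+o(\epsilon)\Big),\qquad N_0=\frac{3\pi}{8}\epsilon+o(\epsilon). \tag{2}$$

3. For $\alpha>0$ there is no symmetric wormhole, and every wormhole has $q^2\le r_0^2<\alpha/32$, where $r_0$ is its minimal radius.

In Sec. II we derive the field equations and prove these statements. Sec. III describes the embedded geometry, and Sec. IV treats the energy conditions. Sec. V discusses equilibrium and stability, and we conclude in Sec. VI.

## II. Charged 4D EGB gravity & wormhole solutions

We take $\alpha\neq0$ and use the action [10,11]
$$\mathcal S=\frac1{16\pi}\int d^4x\sqrt{-g}\Big[R-F_{\mu\nu}F^{\mu\nu}+\alpha\big(\phi\,\mathcal G+4G^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi-4(\partial\phi)^2\Box\phi+2(\partial\phi)^4\big)\Big], \tag{3}$$
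where $\mathcal G$ is the GB invariant. We need one published property of this theory [11,15]. When the scalar equation holds and the matter is traceless, the trace of the metric equations is $R+\frac\alpha2\mathcal G=0$.

In terms of the proper radial distance $l$, the fields are
$$ds^2=-N(l)^2dt^2+dl^2+r(l)^2d\Omega_2^2,\qquad \phi=\phi(l),\qquad F_{lt}=\frac{qN}{r^2}. \tag{4}$$
The last expression solves the Maxwell equations, and we take $q\geq0$. A prime denotes $d/dl$. A dot denotes $d/d\tau=r\,d/dl$.

Put $u=r'$, $a=N'/N$ and $p=\phi'$. We use $Nr^2\mathcal G=8[N'(u^2-1)]'$, integrate by parts and eliminate the gauge field at fixed charge. Up to a constant factor, the Lagrangian becomes
$$\mathcal L=N\Big\{1+u^2+2aru-\frac{q^2}{r^2}+\alpha\Big[(4ap-2p^2)(1-u^2)+4arup^2-\frac43p^3(ar^2+2ru)+r^2p^4\Big]\Big\}. \tag{5}$$
It is convenient to define
$$\begin{gathered}w=ra,\qquad v=u-rp,\qquad \sigma=w-u+v=r(a-p),\\ Z=r^2+2\alpha(1-u^2),\qquad Y=2\alpha(1-v^2),\\ \Delta=(1-u^2)^2-(1-v^2)^2,\qquad \Lambda=2r^2u+Zw .\end{gathered} \tag{6}$$
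The equation for $N$, the radial constraint, the scalar equation and the trace equation are, in this order,
$$r^2(1-u^2)-q^2-\alpha\Delta=2Z\dot u-2Y\dot v, \tag{7}$$
$$r^2(1-u^2)-q^2-\alpha\Delta=2Zuw-2Yv\sigma, \tag{8}$$
$$NY\sigma/r=\text{const}, \tag{9}$$
$$(N\Lambda/r)'=N(1+u^2+2uw). \tag{10}$$
Given the first three, Eq. (10) is equivalent to the angular equation, so the system is complete. Eq. (7) also gives the derivative of a mass function:
$$m\equiv\frac r2(1-u^2)+\frac{q^2+\alpha\Delta}{2r},\qquad \dot m=-\frac{Y(u-v)}{r}\,\dot v . \tag{11}$$

By a *wormhole* we mean a $C^\infty$ solution on $-\infty<l<\infty$ with $N,r>0$ and two flat ends. Precisely, as $l\to\pm\infty$ we require that $r\to\infty$, $u\to\pm1$ and $w\to0$, that $N$ has a positive limit, and that $r\phi'$ stays bounded. We call the wormhole *symmetric* if $r$ and $N$ are even in $l$, as in Refs. [3,12,13].

### A. Selection of the branch

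At either end the left side of Eq. (9) tends to zero, so $(1-v^2)\sigma=0$ everywhere. These are the two branches of Ref. [15]. On the branch $v^2=1$, Eqs. (7) and (8) with a fluid added are the density and radial pressure equations of Ref. [13]. We first show that a wormhole without a fluid cannot use that branch anywhere.

Suppose that $\sigma\ne0$ at some point. Then $v=\pm1$ nearby. Let $J$ be the maximal interval containing the point on which $v$ is constant. On $J$ we have $Y=0$, and Eqs. (7) and (8) give $Z(\dot u-uw)=0$.

If $Z$ vanished on a subinterval, Eq. (8) would give $q^2=-3r^4/(4\alpha)$. Then $u=\Lambda=0$ there, contradicting Eq. (10). Hence $\dot u=uw$ on $J$, that is, $u=cN$ for a constant $c$.

Since $u$ takes both signs, $J$ has a finite endpoint $l_1$. There $\sigma$ must vanish to infinite order. Otherwise $\sigma\neq0$ in a punctured neighborhood of $l_1$, and $J$ would extend further. Two cases remain.

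* If $c=0$, Eq. (10) reads $Z(\dot w+w^2)=r^2$, and $\sigma=w+v$. At $l_1$ we have $w^2=1$, so $\dot\sigma=-2\alpha/Z\neq0$. This is a contradiction.
* If $c\neq0$, then $r$ is a smooth coordinate on $J$, including its endpoint. By Eq. (11), $m$ is constant and $Z^2=r^4+4\alpha(2mr-q^2)$. A smooth square root of a polynomial is analytic. Thus $u$, $w=r\,du/dr$ and $\sigma$ are analytic in $r$ up to the endpoint. Then $\sigma\equiv0$ on $J$, again a contradiction.

Every wormhole therefore has
$$\phi=\ln N+\text{const},\qquad v=u-w .$$
Eq. (8) now becomes the algebraic relation
$$q^2=\mathcal Q\equiv r^2(1-u^2-2uw)+\alpha w^2P,\qquad P\equiv3u^2+2uv+v^2-2 . \tag{12}$$
With $H=r^2u+2\alpha(u-u^3/3-v+v^3/3)$, the remaining equations are
$$\dot r=ru,\qquad \dot H=u\Lambda,\qquad \dot\Lambda=v\Lambda+r^2(1+u^2+2uw). \tag{13}$$
Comparing the coefficients of $dr$, $du$ and $dv$ gives the identity
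$$\tfrac12\,d\mathcal Q=v\,dH-u\,d\Lambda+r(1+u^2+2uw)\,dr , \tag{14}$$
so the flow (13) preserves Eq. (12).

Written out, the last two equations in (13) are
$$Z(\dot u-uw)=Y\dot v,\qquad (Z+2r^2-4\alpha uw)(\dot u-uw)-Z\dot v=-B .$$
They imply
$$D(\dot u-uw)=YB,\qquad D\dot v=ZB, \tag{15}$$
where
$$\begin{aligned}B&=r^2(v^2-1+6uw)+2\alpha w^2(1-3u^2),\\ S&=Z-Y=r^2-2\alpha w(u+v),\\ D&=S^2-Y(r^2-2\alpha w^2).\end{aligned} \tag{16}$$
Wherever $D\ne0$, we set $\beta=-B/D$ and obtain the analytic system
$$\dot r=ru,\qquad \dot u=uw-Y\beta,\qquad \dot v=-Z\beta,\qquad \dot w=uw+S\beta . \tag{17}$$
Conversely, a solution of Eq. (17) with $\mathcal Q=q^2$ gives a solution of all the field equations, with $\dot N=wN$ and $\phi=\ln N$. The equations are invariant under the reflection $(\tau,u,v,w)\to-(\tau,u,v,w)$.

### B. Positive coupling

Let $\alpha>0$. At a zero of $u$ we have
$$r^2=q^2+\alpha v^2(2-v^2),\qquad B=2\alpha v^2-r^2(1-v^2),\qquad D\dot u=YB. \tag{18}$$
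We also use the general identity
$$D-2\alpha B=r^4-4\alpha r^2w(4u+v)+8\alpha^2w^2u(2u+v). \tag{19}$$
We claim that every wormhole obeys
$$u=0,\ \ \dot u\ge0\quad\Longrightarrow\quad v^2\le1,\ \ B\ge0 . \tag{20}$$

If $v^2>1$ at such a point, then $Y<0$, $B>0$ and, by Eq. (19), $D>0$. This gives $\dot u<0$, which is excluded.

Suppose instead that $B<0$. Then $v^2<1$ and $Y>0$, so Eq. (18) forces $\dot u>0$ and $D<0$. After a reflection we may assume $v\ge0$. Just to the right of the point,
$$u>0,\qquad w<0,\qquad D<0 .$$
(If $w=0$ initially, then $\dot w=S\beta<0$.) While these inequalities hold, $S\ge r^2$, and so $Y(r^2-2\alpha w^2)\ge r^4$. Thus $Y$ stays positive and $r^2\le2\alpha$. Since $r\to\infty$, one of the three inequalities must fail at a first point.

At that point $0\le u\le v<1$ and $D\le0$. Hence $Z>0$, and Eq. (19) gives $B<0$. The relation $D\dot v=ZB$ excludes $D=0$, so $\beta<0$. Now $u=0$ would give $\dot u>0$, and $w=0$ would give $\dot w<0$. Neither can hold at a first zero. This proves (20).

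Consider a symmetric wormhole. At $l=0$ we have $u=v=w=0$, $r=q$ and $B<0$, so $\dot u<0$ by (20). At the next zero of $u$ we have $\dot u\ge0$ and $r<q$. Eq. (18) then requires $v^2>2$, which contradicts (20). **There is no symmetric wormhole for $\alpha>0$.**

Now drop the symmetry. The function $u+2w$ tends to $\pm1$ at the two ends, so it vanishes somewhere. There $v=-3w$, and Eq. (12) gives
$$r^2=q^2+\alpha w^2(2-33w^2)\le q^2+\frac{\alpha}{33}.$$
At the global minimum $r_0$, Eq. (18) therefore gives $v^2(2-v^2)\le1/33$. Together with (20), this yields $r_0\geq q$ and $1-v^2\ge\sqrt{32/33}$. Finally, $B\ge0$ implies
$$q^2\le r_0^2\le\frac{2\alpha v^2}{1-v^2}\le2\alpha\Big(\sqrt{\tfrac{33}{32}}-1\Big)<\frac{\alpha}{32}. \tag{21}$$

### C. Negative coupling

From here on, $\gamma=-\alpha>0$. A symmetric wormhole must have
$$u=v=w=0,\qquad r=q\qquad\text{at }\tau=0, \tag{22}$$
so $q>0$ is necessary. At this point $D=q^2(q^2+2\gamma)>0$. Eq. (17) thus has a unique local solution, which is analytic and symmetric, with
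$$\dot u(0)=\frac{2\gamma}{q^2+2\gamma},\qquad \dot w(0)=\frac{q^2}{q^2+2\gamma}. \tag{23}$$
We must show that this solution reaches a flat end without meeting $D=0$.

Let $K=r^2u+Zw=\Lambda-r^2u$. Eqs. (13) and (17) give
$$\dot K=vK+r^2(1+Y\beta),\qquad 1+Y\beta=\frac{S^2+2\gamma(1-v^2)\big[r^2(v^2+6uw)+6\gamma u^2w^2\big]}{D}. \tag{24}$$
Let $\Omega$ be the part of the surface $\mathcal Q=q^2$ on which
$$r>q,\qquad 0<u<1,\qquad w>0,\qquad v>-1,\qquad 2\gamma w^2<r^2,\qquad K>0 . \tag{25}$$
By Eqs. (23) and (24), the solution lies in $\Omega$ for small $\tau>0$.

On the closure of $\Omega$ we have $|v|\le1$ and
$$S=r^2-2\gamma w^2+4\gamma uw\ge0,\qquad D=S^2+2\gamma(1-v^2)(r^2+2\gamma w^2).$$
So $D=0$ would require $u=0$, $v=-1$ and $w=1$. Eq. (12) would then give $r^2=q^2-\gamma$, contrary to $r\geq q$. Hence $D>0$ on the closure.

Since $r\le qe^\tau$, the solution can be continued for as long as it stays in $\Omega$, and beyond a first exit point. Suppose that there is such a point. There $r>q$, because $r$ has been increasing. We exclude the other possible equalities in turn.

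**(i)** If $u=0$, then $0\le w\le1$, and Eq. (12) gives $r^2-q^2=\gamma w^2(w^2-2)\le0$. If $u=1$, it gives $q^2=-2r^2w-\gamma w^2(1+v)^2\le0$. Both are impossible.

**(ii)** If $w=0$, then $B=-q^2$ and $\dot w=r^2q^2/D>0$, which cannot happen at a first zero. Thus $u,w>0$, and so $S>0$.

**(iii)** Eq. (24) gives $\dot K\ge vK$ up to the exit point, so $K$ is still positive.

**(iv)** If $2\gamma w^2=r^2$, then
$$B=r^2\big[(w+2u)^2-2\big],\qquad r^2-q^2=\frac{r^2}2(8u^2+w^2-2),\qquad K=\frac{r^2}{w}(u^2+uw+w^2-1).$$
For $w\ge u$, the condition $r>q$ gives $(w+2u)^2\ge8u^2+w^2>2$. For $w<u$, the condition $K>0$ gives $(w+2u)^2>2(u^2+uw+w^2)>2$. In both cases $B>0$, so $d(w/r)/d\tau=S\beta/r<0$. The ratio $w/r$ therefore cannot have reached its bound from below.

**(v)** If $v=-1$, then $w=1+u$ and
$$r^2-q^2=r^2u(2+3u)-\gamma w^2(1-u)(1+3u),\qquad B=2w\big[3r^2u-\gamma w(1-3u^2)\big].$$
Since $r>q$, the first relation gives $r^2u>\frac12\gamma w(1-u^2)$, and hence $B>0$. Also $Y=0$, so $Z=S>0$. Thus $\dot v>0$, which is impossible at a first exit.

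The solution therefore exists and stays in $\Omega$ for all $\tau>0$.

We turn to its behavior at infinity. In $\Omega$ we have $w<2$, $P<5u$ and $\gamma w^2<r^2/2$. Eq. (12) then gives
$$u>\frac18\Big(1-\frac{q^2}{r^2}\Big). \tag{26}$$
So $r$ grows exponentially in $\tau$, and $l=\int r\,d\tau\to\infty$.

For large $r$, the boundedness of $u,v,w$ gives $Z=r^2+O(1)$, $D=r^4+O(r^2)$ and $B=O(r^2)$. Hence $\dot v=O(1)$, and Eq. (11) gives $dm/dr=O(r^{-2})$. Thus $m=M+O(r^{-1})$ for a constant $M$. The definition of $m$ and Eq. (12) now give
$$u=1-\frac Mr+O(r^{-2}),\qquad w=\frac Mr+O(r^{-2}).$$
These improve the estimates to $Y=O(r^{-1})$, $\dot v=O(r^{-1})$ and $\Delta=O(r^{-2})$. We insert them in Eq. (11) and in
$$\frac{d}{d\tau}\Big(\frac uN\Big)=\frac{Y\dot v}{ZN}. \tag{27}$$
Both $dm/dr$ and $d\ln(u/N)/dr$ are then $O(r^{-5})$. After normalizing $N(\infty)=1$ and $\phi(\infty)=0$, we find
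$$N^2=1-\frac{2M}r+\frac{q^2}{r^2}+O(r^{-4}),\qquad g^{rr}=u^2=1-\frac{2M}r+\frac{q^2}{r^2}+O(r^{-4}),\qquad \phi=-\frac Mr+O(r^{-2}). \tag{28}$$
All these estimates are locally uniform in $q$.

Since $w>0$ for $l>0$, the lapse obeys $0<N_0\le N<1$, and there is no horizon. The spatial metric is complete. On any geodesic, conservation of energy bounds both the spatial speed and the rate of change of $t$ with respect to the affine parameter. So the spacetime is geodesically complete.

**For every $\alpha<0$ and $q\ne0$ there is thus exactly one symmetric wormhole, and its only throat has radius $|q|$.**

### D. Mass of the wormhole

Let
$$U=\int_0^\infty\frac{qN}{r^2}\,dl=\int_0^\infty \frac{qN}{r}\,d\tau$$
be the electric potential difference between the throat and infinity. We derive a Smarr relation and a first law, and then evaluate two limits.

*Smarr relation.* Define
$$X=\frac{\Lambda-2H}{r}=\frac wr\Big[r^2+2\gamma(1-v^2)+\frac23\gamma w^2\Big].$$
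It vanishes at the throat and tends to $M$. Eqs. (12) and (13) give
$$\frac{d(NX)}{d\tau}=\frac Nr\Big[q^2+\frac\gamma3w^2(4-P)\Big]. \tag{29}$$
Since $|u|,|v|<1$, we have $P<4$, and therefore
$$M=qU+\frac\gamma3\int_0^\infty\frac{Nw^2(4-P)}{r^2}\,dl>qU>0 . \tag{30}$$

*First law.* Let $\delta=\partial/\partial q$ at fixed $\gamma$ and $\tau$, and put
$$\Theta=\delta H-\Lambda\frac{\delta r}r=Z\Big(\delta u-w\frac{\delta r}r\Big)-Y\delta v .$$
Eqs. (13) and (14) give
$$\dot\Theta=u\,\delta\Lambda-\dot\Lambda\,\frac{\delta r}{r}=v\Theta-q .$$
This says that $d(N\Theta/r)/d\tau=-qN/r$. As $\Theta(0)=0$, we obtain $\Theta=-rU+O(1)$ at infinity.

The expression for $\Theta$ vanishes on a displacement along the flow, so we may evaluate it with $\delta$ taken at fixed $r$ instead. Then $\delta u$ and $\delta v$ solve
$$Z\delta u-Y\delta v=\Theta,\qquad (4\alpha u^2w-\Lambda)\,\delta u+(Zu-Yv)\,\delta v=q .$$
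The determinant is $uD$, so $\delta v=O(r^{-1})$. Varying the definition of $m$ at fixed $r$ gives
$$\delta m=\frac{q-u\Theta-Yw\,\delta v}{r}\longrightarrow U ,$$
locally uniformly in $q$. Hence $dM/dq=U$, and Eq. (30) shows that
$$\frac{d}{dq}\Big(\frac Mq\Big)=\frac{qU-M}{q^2}<0 . \tag{31}$$

*Large charge.* At a zero of $B$ with $\tau>0$, Eq. (17) gives
$$\dot B=6uw\big[r^2(u+w)+2\gamma uw^2\big]>0 .$$
Also $B(0)=-q^2$, while $B=2Mr+O(1)$ at infinity. So $B$ has exactly one positive zero $\tau_*$.

By scaling, we may set $q=1$ and $\gamma=\epsilon\to0$. For $\epsilon<1/2$ we have $Z>0$. Then $v$ decreases from $0$ on $(0,\tau_*)$ and increases to $1$ afterwards. Integrating Eqs. (11) and (27) along these two legs gives
$$M-1=2\epsilon\int\frac wr(1-v^2)\,dv,\qquad N_0=-2\epsilon\int\frac{N_0}{N}\,\frac{1-v^2}{Z}\,dv . \tag{32}$$
The integrands are uniformly bounded for small $\epsilon$. In particular, $m=1+O(\epsilon)$ along the whole solution.

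On bounded $\tau$ intervals the solution converges to that of the regular system at $\epsilon=0$,
$$r=1,\qquad u=0,\qquad w=-v=\tanh\tau,\qquad N/N_0=\cosh\tau ,$$
which has $B<0$. So $\tau_*\to\infty$ and $v(\tau_*)\to-1$. On the first leg, at fixed $v\in(-1,0)$, we have $w/r\to-v$, $Z\to1$ and $N_0/N\to\sqrt{1-v^2}$.

On the second leg, $N_0/N\le N_0/N(\tau_*)\to0$. At fixed $r>1$, the estimate for $m$ and Eq. (12) give
$$u\to1-\frac1r,\qquad w\to\frac1r,\qquad v\to1-\frac2r,\qquad B\to2(r-1)>0 .$$
These points therefore lie on the second leg, where $v$ increases with $r$. It follows that $w/r\to(1-v)^2/4$ at fixed $v\in(-1,1)$. Dominated convergence in Eq. (32) yields
$$\frac{M-1}{\epsilon}\to2\int_0^{-1}(-v)(1-v^2)\,dv+\frac12\int_{-1}^1(1-v)^2(1-v^2)\,dv=-\frac12+\frac45=\frac3{10},$$
$$\frac{N_0}\epsilon\to2\int_{-1}^0(1-v^2)^{3/2}dv=\frac{3\pi}8 .$$
This proves Eq. (2).

*Small charge.* Fix $\gamma$, let $q\to0$, and write $r=q\hat r$ and $w=q^2\hat w$. In these variables $B/q^2$, $D/q^2$ and $S/q^2$ are polynomials. At $q=0$ they equal $-\hat r^2(1-u^2)$, $2\gamma\hat r^2(1-u^2)$ and $\hat r^2+4\gamma u\hat w$.

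The system (17) therefore has a regular limit for $|u|<1$. In this limit $\dot u=1-u^2$, and $\hat w$ obeys a linear equation. So $u\to\tanh\tau$, $r/q\to\cosh\tau$ and $w=O(q^2)$ on bounded intervals.

For small $q$ and $\tau\ge2$ we have $r>2q$, and Eq. (26) gives $u>3/32$. Thus $q/r$ decays exponentially, uniformly in $q$, and
$$I\equiv\int_0^\infty\frac qr\,d\tau\longrightarrow\int_0^\infty\frac{d\tau}{\cosh\tau}=\frac\pi2 .$$
Eq. (29) can be rewritten as
$$r\dot X=q^2-w^2(r^2-\gamma w^2)-\frac83\gamma uw^3\le q^2 .$$
Hence $rw\le X\le qI$, and so $M\le qI$. Combining this with Eq. (25), we have $w\le\min(r/\sqrt{2\gamma},\,qI/r)$. For $\tau\ge2$ we use $d\tau\le\frac{32}3\,dr/r$ and split the integral at $r=\sqrt q$ to find
$$-\ln N_0=\int_0^\infty w\,d\tau=O(\sqrt q).$$
Eq. (30) now gives $N_0I<M/q\le I$, so $M/q\to\pi/2$.

The two limits and Eq. (31) prove the bounds (1). **Every ratio $M/|q|$ in $(1,\pi/2)$ occurs for exactly one value of $|\alpha|/q^2$.**

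## III. Embedding diagram

The shape function is $b(r)=r(1-u^2)$, and $0<b<r$ away from the throat. Because $|u|<1$, the whole slice $t=\text{const}$, $\theta=\pi/2$ embeds in Euclidean space. It is the surface of revolution with height
$$z(l)=\int_0^l\sqrt{1-u^2}\;dl .$$
Eqs. (23) and (28) give
$$b(r_0)=r_0=q,\qquad \frac{db}{dr}\Big|_{r_0}=1-2\dot u(0)=\frac{q^2-2\gamma}{q^2+2\gamma}<1,\qquad b=2M-\frac{q^2}r+O(r^{-3}). \tag{33}$$
The flaring-out condition thus holds for every charge, and the two halves join analytically, without a thin shell.

For $q^2\ll\gamma$, the neck approaches the catenoid $r^2=q^2+l^2$ of the Ellis-Bronnikov wormhole [16]. For $q^2\gg\gamma$, it approaches a long global $AdS_2\times S^2$ throat joining two nearly extremal Reissner-Nordström regions. This resembles the geometry of Ref. [8], although here it solves classical equations and has two separate ends.

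Up to signs, the orthonormal components of the Riemann tensor are
$$\frac{1-u^2}{r^2},\qquad\frac{uw}{r^2},\qquad\frac{uw-Y\beta}{r^2},\qquad\frac{w^2+S\beta}{r^2}.$$
For $q^2\ge4\gamma$ we have $S\ge Z\ge r^2/2$ and $D\ge S^2$, while $|B|/r^2$ is bounded by an absolute constant. All four components are then at most $C/r^2\le C/q^2$ in modulus, with $C$ an absolute constant. Moreover, $|\alpha|(\partial\phi)^2\le4\epsilon$. Large wormholes therefore have arbitrarily small curvature, both absolutely and relative to the scale $1/|\alpha|$.

## IV. Energy conditions

The only matter is the Maxwell field, for which
$$\rho=-p_r=p_t=\frac{q^2}{8\pi r^4}.$$
It follows that
$$\rho>0,\qquad \rho+p_r=0,\qquad\rho+p_t>0,\qquad\rho+p_r+2p_t>0,\qquad \rho= |p_r|=|p_t| .$$
The null, weak, strong and dominant energy conditions hold at every point, including the throat.

Light rays must still defocus, and the GB sector of the action (3) produces this effect. For the radial null vector $k=N^{-1}\partial_t+\partial_l$,
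$$R_{\mu\nu}k^\mu k^\nu=-\frac{2(\dot u-uw)}{r^2}=\frac{4\gamma(1-v^2)B}{r^2D}. \tag{34}$$
This is negative exactly for $|\tau|<\tau_*$. At the throat it equals $-4\gamma/[q^2(q^2+2\gamma)]$. If one regards the GB terms as an effective stress tensor, that tensor violates the NEC in this region.

We can now see why a fluid was needed in Refs. [12,13]. With a fluid present, the difference of Eqs. (7) and (8) becomes
$$4\pi r^4(\rho+p_r)=-Z(\dot u-uw)+Y(\dot v-v\sigma).$$
The charge does not appear. On the branch used in those works $Y=0$, so a flaring throat with $Z>0$ forces $\rho+p_r<0$. On the second branch, the term $Y\dot v$ balances the equation with no fluid.

## V. Stability analysis

The equilibrium test applied in Ref. [13] is the Tolman-Oppenheimer-Volkoff equation,
$$p_r'+(\rho+p_r)\frac{N'}N+\frac{2r'}{r}(p_r-p_t)=0 .$$
For our solutions the middle term vanishes, and the other two equal $\pm q^2r'/(2\pi r^5)$. The forces therefore balance. However, this equation only expresses conservation of the stress tensor, so it gives no information about perturbations.

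The solutions do persist under small changes of the static throat data. Start Eq. (17) at
$$u=0,\qquad v=v_0,\qquad r^2=q^2-\gamma v_0^2(2-v_0^2).$$
For small $|v_0|$, continuous dependence places the solution in the open set $\Omega$ at $\tau=1$. The same holds for its mirror image. The argument of Sec. II C applies to any trajectory in $\Omega$, so both ends are asymptotically flat. Each symmetric wormhole thus belongs to a one-parameter family with the same $\alpha$ and $q$. The nearby members have a single throat and are asymmetric, since $N'\neq0$ there.

We have not established dynamical stability, and we do not expect it. Static spherical wormholes of pure Horndeski theories are subject to a no-go theorem on stability [17]. The black holes of the present theory with a static scalar also suffer from instability and strong coupling [18].

## VI. Conclusion

We have classified the symmetric electrovacuum wormholes of scalar-tensor 4D EGB gravity. They exist precisely when $\alpha<0$ and $q\ne0$, and they are then unique. The exotic fluid of Ref. [13] is not needed, and no shape function, redshift function or coupling function has to be chosen. Although we have no closed form for the solutions, their throat radius is exactly $|q|$ and their mass fills the range $|q|<M<\pi|q|/2$.

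For $\alpha>0$, every electrovacuum wormhole is asymmetric and has a throat smaller than $\sqrt{\alpha/32}$. Arbitrarily large static spherical electrovacuum wormholes therefore exist if and only if the coupling is negative. We have not decided whether the small asymmetric ones exist for $\alpha>0$. The perturbation spectrum of the new solutions and their rotating extensions are also left open.
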